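# A short proof of the exactness of three conditions for the central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volný proved that the central limit theorem can fail for an ergodic process when $\sum n^{-3/2}E(S_n|\mathcal F_0)$ converges in $L^2$, when the Maxwell–Woodroofe series converges after insertion of prescribed weights $c_n\to0$, or when $\|E(S_n|\mathcal F_0)\|_2=o(\sqrt n/\log n)$. We give a short self-contained proof of all three statements. It rests on one martingale approximation, whose increments move slowly along the unit sphere of $L^2$. The variance of $S_n$ is asymptotic to $n$, and a variant of the example is bounded.

## 1. Introduction

Let $T$ be an invertible, bimeasurable, measure preserving map of a probability space $(\Omega,\mathcal A,\mu)$, and let $\mathcal F_i\subset\mathcal F_{i+1}=T^{-1}\mathcal F_i$ be a filtration. Write $Ug=g\circ T$ and $S_n(g)=\sum_{j=0}^{n-1}U^jg$. We consider centred, $\mathcal F_0$-measurable functions $f\in L^2$ and put $\sigma_n=\|S_n(f)\|_2$.

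For ergodic martingale differences the central limit theorem (CLT) is due to Billingsley [B] and Ibragimov [I]. Gordin [G] showed how to transfer it to other processes by approximation. Suppose that $U^if$ is a function of a stationary ergodic Markov chain with transition operator $Q$. Then membership in $(I-Q)^{1/2}L^2$ yields the CLT if $Q$ is self-adjoint [K-V] or, more generally, normal [G-L], [D-L]. In terms of the filtration of the chain, this membership means that

$$\sum_{n=1}^\infty \frac{E(S_n(f)|\mathcal F_0)}{n^{3/2}}\quad\text{converges in }L^2 \tag{1}$$

(see [G-H], [Vo 2]). Maxwell and Woodroofe [M-W] dispensed with normality by requiring

$$\sum_{n=1}^\infty \frac{\|E(S_n(f)|\mathcal F_0)\|_2}{n^{3/2}}<\infty. \tag{2}$$

This covers the condition of Wu and Woodroofe [Wu-W], namely $\|E(S_n(f)|\mathcal F_0)\|_2=o(\sqrt n/\log^q n)$ for some $q>1$.

We reprove three theorems of Volný [Vo 1] on the exactness of these results. Say that $f$ *has two limit laws* if $S_n(f)/\sigma_n$ converges in distribution to different limits along two subsequences. The first theorem shows that (1) does not suffice without normality.

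**Theorem 1.** *On some ergodic system there is an $f$ which satisfies (1) and has two limit laws.*

The next two concern weakenings of (2).

**Theorem 2.** *Given positive numbers $c_n\to0$, on some ergodic system there is an $f$ which has two limit laws and satisfies*

$$\sum_{n=1}^\infty c_n\frac{\|E(S_n(f)|\mathcal F_0)\|_2}{n^{3/2}}<\infty. \tag{3}$$

**Theorem 3.** *On some ergodic system there is an $f$ which has two limit laws and satisfies*

$$\|E(S_n(f)|\mathcal F_0)\|_2=o\Big(\frac{\sqrt n}{\log n}\Big). \tag{4}$$

Theorem 3 is stated in the form of the published version [Vo 2]; in [Vo 1] it has $O$ in place of $o$. As in those papers, our system is a Bernoulli shift and the limits are the normal and a symmetrised Poisson law.

Volný's examples have $\sigma_n^2/n\to\infty$. He asked whether the CLT is restored by linear growth of the variance, or by a moment of order $2+\delta$. Our construction shows that it is not, even under both assumptions.

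**Theorem 4.** *Given positive numbers $c_n\to0$, on some ergodic system there is a bounded $f$ which satisfies (1), (3), (4) and $\sigma_n^2/n\to1$, and has two limit laws.*

Earlier, Peligrad and Utev [P-U] had shown that under (3) the sequence $S_n(f)/\sqrt n$ need not be stochastically bounded. Klicnarová and Volný [Kl-Vo] gave a counterexample with linear variance and the weaker rate $O(\sqrt{n/\log n})$. Dedecker [De] later constructed ergodic counterexamples showing that McLeish's conditions are sharp. We know [De] only from its abstract, and so claim no priority for Theorem 4.

Our proof has two main sources. From [Vo 1] we take the use of superposed moving averages with sparse three-valued innovations. From Zhao and Woodroofe [Z-W] we take the description of a process by the partial sums $b_n$ of its vector coefficients, together with formula (11) below. Their Example 6 rotates $b_n$ slowly in a plane. Their Theorem 3 uses sparse innovations to destroy the conditional CLT when the averages of the $b_n$ are not relatively compact.

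We let $b_n$ travel along the unit sphere through an orthonormal sequence $e_0,e_1,\dots$. The arrival times do not depend on the $e_k$, so each $e_k$ can afterwards be fitted to its own arrival time. Compared with [Vo 1] and [Vo 2], this gives three simplifications.

- One inequality, (8), replaces the separate analyses of $E(S_n(f)|\mathcal F_0)$ and $S_n(f)-E(S_n(f)|\mathcal F_0)$. It gives (3), (4), the variance, and the reduction to independent summands.
- Since $\|b_n\|_2=1$, there is no growing normalisation to track, and no block has to dominate the earlier ones.
- One family of innovations, observed at two different times, gives both limit laws.

## 2. Proof

A single function will serve for Theorems 1–3. Fix positive $c_n\to0$; for Theorems 1 and 3 any choice will do. Logarithms are natural, and $\|\cdot\|$ is the $L^2$ norm.

Since $\sum 1/(i\log i)=\infty$, we can choose powers of four $1=N_0<N_1<\cdots$ such that $c_n\le2^{-k}$ for $n>N_k$, $k\ge1$, and such that

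$$D_k=\sum_{N_{k-1}<i\le N_k}\frac1{i\log i}$$

increases to infinity. Put $a_i=\pi/(2D_k\log i)$ for $N_{k-1}<i\le N_k$, and $a_1=\max(1,a_2)$. Then

$$a_i\searrow0,\qquad a_i=o\Big(\frac1{\log i}\Big),\qquad \sum_{N_{k-1}<i\le N_k}\frac{a_i}{i}=\frac\pi2. \tag{5}$$

Let $H=L^2(\mathcal F_0)\ominus L^2(\mathcal F_{-1})$. The spaces $U^mH$ are mutually orthogonal. The operator $E(\cdot|\mathcal F_0)$ is the identity on $U^mH$ for $m\le0$ and vanishes on it for $m>0$.

Let $e_0,e_1,\dots$ be an orthonormal sequence in $H$; the system and the $e_k$ will be specified in part 3. Put $b_0=0$ and, for $N_{k-1}\le n\le N_k$,

$$b_n=e_{k-1}\cos\theta+e_k\sin\theta,\qquad\text{where}\quad \theta=\sum_{N_{k-1}<i\le n}\frac{a_i}i .$$

By (5), the definitions agree at the endpoints. Let $d_n=b_n-b_{n-1}$. A chord is no longer than its arc, and $d_1=e_0$, so for $n\ge1$ and $k\ge0$

$$\|b_n\|=1,\qquad b_{N_k}=e_k,\qquad \|d_n\|\le\frac{a_n}n. \tag{6}$$

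Define

$$f=\sum_{i=1}^\infty U^{1-i}d_i. \tag{7}$$

The terms are orthogonal and their norms are square summable. Hence $f\in L^2$, and $f$ is centred and $\mathcal F_0$-measurable.

### *1. Martingale approximation; proof of (3) and (4)*

Let $\rho_n=\sum_{i=1}^n a_i/\sqrt i$. We claim that

$$\|S_n(f)-S_n(b_n)\|\le3\rho_n. \tag{8}$$

Write

$$f-b_n=\sum_{i\le n}(U^{1-i}d_i-d_i)+g_n,\qquad g_n=\sum_{i>n}U^{1-i}d_i .$$

For $i\le n$, cancellation leaves $2(i-1)$ orthogonal terms $\pm U^jd_i$ in $S_n(U^{1-i}d_i-d_i)$. This sum therefore has norm at most $\sqrt2\,a_i/\sqrt i$. Also $\|g_n\|^2\le a_n^2\sum_{i>n}i^{-2}\le a_n^2/n$, so

$$\|S_n(g_n)\|\le n\|g_n\|\le\sqrt n\,a_n\le\rho_n.$$

Adding these bounds proves (8).

Since $E(S_n(b_n)|\mathcal F_0)=b_n$ has norm $1\le\rho_n$, (8) gives

$$\|E(S_n(f)|\mathcal F_0)\|\le4\rho_n.$$

Split the sum defining $\rho_n$ at $\sqrt n$. By (5),

$$\rho_n\le2a_1n^{1/4}+2\sqrt n\,a_{\lceil\sqrt n\rceil}=o(\sqrt n/\log n),$$

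which proves (4).

Next, using $\sum_{n\ge i}n^{-3/2}\le3/\sqrt i$,

$$\sum_{n\ge1}\frac{c_n\rho_n}{n^{3/2}}=\sum_{i\ge1}\frac{a_i}{\sqrt i}\sum_{n\ge i}\frac{c_n}{n^{3/2}}\le3\sum_{i\ge1}\frac{a_i}{i}\,\sup_{n\ge i}c_n .$$

For $k\ge1$, the indices $N_k<i\le N_{k+1}$ contribute at most $2^{-k}\pi/2$ to the last sum. This proves (3).

We record two more consequences of (8). As $\|S_n(b_n)\|=\sqrt n$ and $\rho_n=o(\sqrt n)$,

$$\sigma_n^2/n\to1. \tag{9}$$

Moreover, for $N_k\le n\le N_k^2$, (5) and (6) give

$$\|b_n-e_k\|\le\sum_{N_k<i\le N_k^2}\frac{a_i}i\le a_{N_k}\log N_k\to0.$$

Since $\|S_n(b_n-e_k)\|=\sqrt n\,\|b_n-e_k\|$, it follows that

$$\frac{\|S_n(f)-S_n(e_k)\|}{\sqrt n}\to0\qquad\text{as }k\to\infty,\quad\text{for } n=N_k\text{ and for }n=N_k^2. \tag{10}$$

### *2. Convergence of the series (1)*

By (7), $E(U^jf|\mathcal F_0)=\sum_{m\ge0}U^{-m}d_{m+j+1}$ for $j\ge0$. Hence

$$E(S_n(f)|\mathcal F_0)=\sum_{m\ge0}U^{-m}(b_{m+n}-b_m). \tag{11}$$

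Put $w_m=\sum_{n\ge1}n^{-3/2}\|b_{m+n}-b_m\|$. Clearly $w_0<\infty$, and for $m\ge1$

$$w_m\le\sum_{i\ge1}\|d_{m+i}\|\sum_{n\ge i}n^{-3/2}\le3a_m\int_0^\infty\frac{dx}{(m+x)\sqrt x}=\frac{3\pi a_m}{\sqrt m}.$$

Thus $\sum_m w_m^2<\infty$ by (5). By (11) and orthogonality,

$$\Big\|\sum_{n=p}^q\frac{E(S_n(f)|\mathcal F_0)}{n^{3/2}}\Big\|^2\le\sum_{m\ge0}\Big(\sum_{n\ge p}\frac{\|b_{m+n}-b_m\|}{n^{3/2}}\Big)^2 .$$

The right side tends to $0$ as $p\to\infty$, by dominated convergence with majorant $w_m^2$. This proves (1).

### *3. The dynamical system and the two limit laws*

Let $T$ be the left shift on $\Omega=[0,1]^{\mathbb Z}$ with the product of Lebesgue measures, and let $\mathcal F_i=\sigma(\omega_j:j\le i)$. This is a Bernoulli shift, so it is ergodic. Take the Haar functions

$$e_k(\omega)=\sqrt{N_k}\,\big(\mathbf 1_{[0,\,1/(2N_k))}-\mathbf 1_{[1/(2N_k),\,1/N_k)}\big)(\omega_0).$$

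They are orthonormal and belong to $H$. For fixed $k$ the variables $U^je_k$ are independent, so $S_n(e_k)/\sqrt n$ has characteristic function

$$\Big(1-\frac{1-\cos\big(t\sqrt{N_k/n}\,\big)}{N_k}\Big)^{n}.$$

Along $n=N_k$ this tends to $e^{\cos t-1}$, the characteristic function of the difference of two independent Poisson variables of mean $1/2$. Along $n=N_k^2$ it tends to $e^{-t^2/2}$. By (9) and (10), $S_n(f)/\sigma_n$ has the same two limits. Theorems 1, 2 and 3 are proved. $\square$

### *4. A bounded function*

This part is needed only for Theorem 4. Parts 1 and 2 hold for every orthonormal sequence in $H$, so it suffices to choose the $e_k$ differently. We switch martingale differences on and off by sets taken from an auxiliary system, a familiar device (cf. [Du-Vo]).

Take the product of the Bernoulli shift above with the odometer $y\mapsto y+1$ on the dyadic integers, equipped with Haar measure. The product of a mixing and an ergodic system is ergodic. Let $\mathcal F_i=\sigma(y,\ \omega_j:j\le i)$, and let $r_0,r_1,\dots$ be the Rademacher functions of $\omega_0$. Recall that $N_k\ge4^k$ is a power of four. Put $M_k=N_k^{3/2}$ and

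$$A_k=\{y:\ y\equiv0\ (\mathrm{mod}\ 2^k),\ \ (y\bmod 2M_k)<M_k\},\qquad e_k=2^{(k+1)/2}\,r_k\mathbf 1_{A_k}.$$

The set $A_k$ has measure $2^{-k-1}$, so the $e_k$ form an orthonormal sequence in $H$.

*Limit laws.* Given $y$, the sum $S_n(e_k)$ is $2^{(k+1)/2}$ times a sum of $V$ independent symmetric signs, where $V=\#\{0\le j<n:\ y+j\in A_k\}$.

For $n=N_k^2$ with $k\ge1$, the period $2M_k$ divides $n$. Hence $V=2^{-k-1}n\to\infty$, and $S_n(e_k)/\sqrt n$ converges in law to $\mathcal N(0,1)$.

For $n=N_k$ we have $n/M_k\to0$. With probability tending to $1/2$, all the residues $(y+j)\bmod 2M_k$, $0\le j<n$, are below $M_k$, and then $V=2^{-k}n\to\infty$. With probability tending to $1/2$, none of them is, and then $V=0$. The limit law is therefore $\frac12\mathcal N(0,2)+\frac12\delta_0$.

By (9) and (10), $f$ has two limit laws.

*Boundedness.* We have $f=\sum_{k\ge0}f_k$ in $L^2$, where $f_k=\sum_i\langle d_i,e_k\rangle U^{1-i}e_k$. The function $f_0$ is a finite sum of bounded functions. For $k\ge1$ only indices in $I_k=(N_{k-1},N_{k+1}]$ occur, and $|\langle d_i,e_k\rangle|\le a_i/i$.

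At any given point, the indices $i\in I_k$ with $U^{1-i}e_k\ne0$ are at least $2^k$ apart. For the first of them, $a_i/i\le4^{1-k}a_1$. For each later one, monotonicity gives

$$\frac{a_i}i\le2^{-k}\sum_{i-2^k<j\le i}\frac{a_j}j,$$

and these ranges of $j$ are disjoint subsets of $I_k$. Since $\sum_{j\in I_k}a_j/j=\pi$,

$$\|f_k\|_\infty\le2^{(k+1)/2}\big(4^{1-k}a_1+2^{-k}\pi\big).$$

This bound is summable in $k$, so $f$ is bounded. Theorem 4 is proved. $\square$
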